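\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\td}{\widetilde d}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering manifolds from spectral truncations:\\ the optimal rate and the data it requires}
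\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a closed Riemannian manifold is described by the localized states of its spectral triple, truncated at scale $\Lambda$.
Their Gromov-Hausdorff distance to the manifold is of order exactly $\Lambda^{-1}$, and we find the sharp constant for their dispersion.
The same rate holds on every manifold for the Connes distance of the \emph{truncated} Dirac operator, provided the test functions obey a mild bound.
Without such a bound convergence fails: in every conformal class on every closed spin manifold of dimension at least two, a generic metric puts localized states at infinite distance.
Finally, we construct two spin three-manifolds with different fundamental groups whose truncated spectral triples are unitarily equivalent at all scales.
\end{abstract}

\tableofcontents

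\section{Introduction}

A cutoff $\Lambda$ on the spectrum of a Dirac operator leaves a finite amount of data.
The uncertainty principle suggests that these data describe the underlying manifold $M$ down to lengths of order $\Lambda^{-1}$.
The purpose of this paper is to decide in which sense that is true, within the framework of truncated spectral triples of \cite{DLM,CvS}.

Glaser and Stern \cite[Corollary 3.3.4]{GS} proved that the localized states of the truncation lie within Gromov-Hausdorff distance $O(\Lambda^{-1}(\log\Lambda)^{s})$ of $M$, for some $s$.
Their distance between states is pulled back from the full spectral triple.
They asked whether it can be replaced by the Connes distance of the truncation itself, and suggested that a second cutoff $\Lambda'\gg\Lambda$ might be needed \cite[Section 3.4]{GS}.

Convergence for the truncated distance has since been proved for the circle \cite{vS,Hek}, for tori \cite{LvS} and for noncommutative tori \cite{BGS}.
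Related truncations of compact groups and quantum groups are treated in \cite{GvS,Rie}.
All of these results rely on symmetry.
In the opposite direction, F\"urst, Hekkelman and Leimbach \cite{FHL} recently showed that for the \emph{scalar} operator $\sqrt{\Delta}$ of a generic metric the truncation retains only the eigenvalues.
It then contains nonscalar elements that commute with the truncated operator, so its state space has infinite diameter.
An earlier genericity result of this kind, for squares of Dirichlet eigenfunctions, is \cite{PS}.

Our main positive result is Corollary~\ref{cor:main}.
On every closed manifold, the localized states are at Gromov-Hausdorff distance of order exactly $\Lambda^{-1}$ from $M$ when distances are measured with the truncated Dirac operator and test functions bounded by $\Lambda^{1-\delta}$.
No second cutoff is needed.
A second cutoff as small as $\Lambda+\Lambda^\delta$ gives the rate $\Lambda^{-1}$ on the entire state space, under any polynomial bound.
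We prepare for this in Section~\ref{sec:resolution}, where Theorem~\ref{thm:sharp} removes the logarithm from the result of \cite{GS}, supplies the matching lower bound, and identifies the least possible dispersion.

The remaining sections show that some additional datum, such as our bound, is indispensable.
Theorem~\ref{thm:generic} answers the question of \cite{GS} in the negative, for one cutoff or two, by showing that the obstruction found in \cite{FHL} also occurs generically for the spin Dirac operator, in every dimension $m\ge2$.
Products of eigenspinors satisfy unavoidable linear relations, so our proof works with the space of all such relations.
Theorem~\ref{thm:twins} then rules out every other formula in the truncated triples alone: taken all together, they do not even determine the fundamental group.

\section{Truncations, distances and localization}

\subsection{Truncated spectral triples}

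Let $M$ be a closed connected Riemannian manifold of dimension $m\geq1$, with distance $d_M$.
We identify vectors with covectors.
Let $S$ be a Hermitian bundle with metric connection $\nabla$, and let $D$ be a self-adjoint Dirac-type operator on $H=L^2(M,S)$.
Thus $[D,f]=c(df)$, where $c(\xi)^*=-c(\xi)$ and $c(\xi)^2=-|\xi|^2$.
With $P_\Lambda$ the spectral projection of $D$ for $[-\Lambda,\Lambda]$, the truncation is
\[
 (A_\Lambda,H_\Lambda,D_\Lambda)=(P_\Lambda C^\infty(M)P_\Lambda,\;P_\Lambda H,\;P_\Lambda D).
\]

Write $L=D^2$.
Its principal symbol is scalar, so commuting with $L$ raises the order of a differential operator by at most one.
We freely use the Weyl bound $\dim H_\Lambda\le C\Lambda^m$ and the elliptic estimates $\norm{\nabla^nu}\le C_n\Lambda^n\norm{u}$ for $u\in H_\Lambda$, $\Lambda\ge1$.

In Sections~\ref{sec:resolution} and~\ref{sec:bounded} the cutoff $\Lambda$ is large, and constants $C$ depend only on the geometry and on parameters declared fixed.
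A family of sections is \emph{negligible} if each of its Sobolev norms is uniformly $O(\Lambda^{-\infty})$.

\subsection{Distances between states}

A \emph{state at scale $\Lambda$} is a convex combination $\omega$ of vector states $\ip{u,\cdot\,u}$, with $u\in H_\Lambda$ of norm one.
Every state of $A_\Lambda$ arises in this way.
It defines a probability measure $\mu_\omega\in\Prob(M)$, and $\mu_u$ has density $|u|^2$.

\begin{definition}
For states $\omega,\omega'$ at scale $\Lambda$, for $\Lambda'\ge\Lambda$ and for $R\le\infty$, put
\begin{align*}
 d_\Lambda(\omega,\omega')&=\sup\{|\omega(f)-\omega'(f)| : \norm{[D,f]}\le1\},\\
 \td_{\Lambda',R}(\omega,\omega')&=\sup\{|\omega(f)-\omega'(f)| : \norm{[D_{\Lambda'},P_{\Lambda'}fP_{\Lambda'}]}\le1,\ \norm{f}_\infty\le R\},
\end{align*}
where $f$ runs over the real smooth functions.
\end{definition}

The pullback distance $d_\Lambda$ equals the Wasserstein distance $W_1(\mu_\omega,\mu_{\omega'})$, and $\td_{\Lambda,\infty}$ is the Connes distance of the truncation.
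For finite $R$, the distance $\td_{\Lambda,R}$ uses one further finite-dimensional datum, the convex set $\{P_\Lambda fP_\Lambda:-1\le f\le1\}$.
States at distance zero are identified.
Since $[D_{\Lambda'},P_{\Lambda'}fP_{\Lambda'}]=P_{\Lambda'}c(df)P_{\Lambda'}$, and since constants may be added to $f$,
\begin{equation}\label{eq:trivial}
 d_\Lambda\le\td_{\Lambda',R}\qquad\text{whenever }R\ge\diam M.
\end{equation}

\subsection{The dispersion}

As in \cite{GS}, fix a smooth embedding $\phi$ of $M$ into a Euclidean space.
The dispersion of a unit vector $u$ is
\[
 \eta(u)=\min_p\int|\phi-p|^2d\mu_u=\frac12\iint|\phi(x)-\phi(x')|^2\,d\mu_u(x)\,d\mu_u(x').
\]
Its intrinsic counterpart is $\sigma(u)=\min_x\norm{d_M(x,\cdot)u}$.
As $\phi$ is bi-Lipschitz, the two expressions for $\eta$ give
\begin{equation}\label{eq:compare}
 C^{-1}\sigma(u)^2\le\eta(u)\le\Lip(\phi)^2\sigma(u)^2.
\end{equation}

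\begin{definition}
The space of localized states is the open subset
$X_\Lambda(K)=\{u:\eta(u)<K\Lambda^{-2}\}$ of the projective space $\mathbb P(H_\Lambda)$.
\end{definition}

\section{The resolution of localized states}\label{sec:resolution}

Let $\B$ be the open unit ball of $\R^m$ and $j_m^2$ its first Dirichlet eigenvalue.
Thus $j_m$ is the first positive zero of the Bessel function $J_{m/2-1}$.

\begin{theorem}\label{thm:sharp}
Fix $K>\Lip(\phi)^2j_m^2$. For large $\Lambda$,
\[
 C^{-1}\Lambda^{-1}\le d_{GH}\big(M,(X_\Lambda(K),d_\Lambda)\big)\le C\Lambda^{-1}.
\]
The lower bound holds for every nonempty set of states at scale $\Lambda$.
If $\phi$ is a Riemannian embedding, then $\Lambda^2\min_{\mathbb P(H_\Lambda)}\eta\to j_m^2$, so the threshold for $K$ is sharp.
\end{theorem}

We first construct localized states near each point, and then show that they cannot be improved.

\subsection{Band-limited packets}

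The logarithm in \cite{GS} comes from truncating a heat kernel.
We use instead a profile with compactly supported Fourier transform.
In Euclidean space, the choice of such a profile through the Dirichlet problem is classical \cite{Yud,EGR}.

\begin{lemma}\label{lem:packet}
Let $\hat k\in C_c^\infty(\B)$. There is $r_0>0$ with the following property.
Let $a$ range over a $C^\infty$-bounded set of sections, each supported in some ball $B(x,r_0)$, and put $v(\exp_xy)=\Lambda^{m/2}k(\Lambda y)\,a(\exp_xy)$.
Then $(1-P_\Lambda)v$ is negligible.
\end{lemma}

\begin{proof}
By Fourier inversion it suffices to treat $e^{i\Lambda\theta}a$, where $\theta(\exp_xy)=\zeta\cdot y$ and $\zeta\in\supp\hat k$.
For small $r_0$ we have $|d\theta|\le q<1$ on $B(x,r_0)$, with $q$ independent of $x$ and $\zeta$.
Let $\psi$ be a unit eigenvector of $D$ with eigenvalue $|\lambda|>\Lambda$. Then
\[
 e^{-i\Lambda\theta}(\lambda^2-L)e^{i\Lambda\theta}=p-\Lambda L_1-L,\qquad p=\lambda^2-\Lambda^2|d\theta|^2,
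\]
where $L_1$ has order one, and $1/p$ is $O(\lambda^{-2})$ with all derivatives.
As $\psi$ is orthogonal to the range of $\lambda^2-L$,
\[
 \ip{\psi,e^{i\Lambda\theta}a}=\ip{\psi,e^{i\Lambda\theta}a'},\qquad a'=(\Lambda L_1+L)(a/p).
\]
The sections $\lambda a'$ again form a bounded set.
By iteration the inner product is $O(|\lambda|^{-n})$ for every $n$.
Now sum over $\psi$ using the Weyl bound.
\end{proof}

Choose $k$ real and radial, with $\hat k\in C_c^\infty(\B)$ and $\norm k=1$.
By approximating the first Dirichlet eigenfunction, we can make $\int|y|^2k^2=\norm{\nabla\hat k}^2$ as close to $j_m^2$ as we wish.
Let $b\geq0$ be a radial cutoff, supported in $|y|<r_0$ and equal to $1$ near $0$.
Let $\kappa(y)$ be the probability density proportional to $k(\Lambda y)^2b(y)^2$. Then
\begin{equation}\label{eq:moment}
 \int|y|^2\kappa(y)\,dy=\Lambda^{-2}\norm{\nabla\hat k}^2+O(\Lambda^{-\infty}).
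\end{equation}
For $a$, take a radially parallel unit section near $x$, multiplied by $b$ and divided by the square root of the Jacobian of $\exp_x$.
After normalization, Lemma~\ref{lem:packet} gives a unit vector $\Psi_x$ with $(1-P_\Lambda)\Psi_x$ negligible and
\begin{equation}\label{eq:fbar}
 \bar f(x):=\ip{\Psi_x,f\Psi_x}=\int_{T_xM}f(\exp_xy)\,\kappa(y)\,dy.
\end{equation}
We write $u_x^\Lambda=P_\Lambda\Psi_x/\norm{P_\Lambda\Psi_x}$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{Upper bound.}
Choose $k$ with $\Lip(\phi)^2\norm{\nabla\hat k}^2<K$.
By \eqref{eq:compare} and \eqref{eq:moment}, $u_x^\Lambda\in X_\Lambda(K)$ for every $x$.
Since $W_1(\mu_u,\delta_x)\le\norm{d_M(x,\cdot)u}$, the measure of $u_x^\Lambda$ is within $C/\Lambda$ of $\delta_x$.
By \eqref{eq:compare}, the measure of any $u\in X_\Lambda(K)$ is within $C/\Lambda$ of some $\delta_x$.
So the two spaces are at Hausdorff distance at most $C/\Lambda$ inside $(\Prob(M),W_1)$.

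\emph{Lower bound.}
Fix $x$ and put $h=\diam M-d_M(x,\cdot)\ge0$.
For small $t$, every ball $B=B(x',3t)$ contains a ball $B'$ of radius $t$ on which $h\ge t$.
Indeed, move the centre a distance $2t$ towards $x$ along a minimizing geodesic, stopping at $x$ if it is reached.
The Poincar\'e inequality for the function $|u|$ gives
\[
 \int_B|u|^2\le C\int_{B'}|u|^2+Ct^2\int_B|\nabla u|^2\le C\int_B\big(t^{-1}h|u|^2+t^2|\nabla u|^2\big).
\]
Integrating over $x'$, we find $1\le Ct^{-1}\int h\,d\mu_u+Ct^2\Lambda^2$ for unit vectors $u\in H_\Lambda$.
Taking $t$ to be a small multiple of $\Lambda^{-1}$ yields $\int h\,d\mu_u\ge(C\Lambda)^{-1}$, uniformly in $x$. Hence
\[
 d_\Lambda(\omega,\omega')\le\iint d_M\,d\mu_\omega\,d\mu_{\omega'}\le\diam M-(C\Lambda)^{-1}
\]
for all states at scale $\Lambda$.
The Gromov-Hausdorff distance is at least half the difference of the diameters.

\emph{The constant.}
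Let $\phi$ be Riemannian. The packets give $\limsup\Lambda^2\min\eta\le j_m^2$.
Conversely, let $u_\Lambda$ minimize $\eta$, and let $x_\Lambda$ attain $\sigma(u_\Lambda)\le C/\Lambda$.
In a radially parallel frame, put $U_\Lambda(y)=\Lambda^{-m/2}u_\Lambda(\exp_{x_\Lambda}(y/\Lambda))$.
By the elliptic estimates, any sequence of these has a subsequence converging in $C^\infty_{\rm loc}$ to some $U$.
The bound on $\sigma$ gives $\norm U=1$.
The rescaled operators $\Lambda^{-2}L$ converge to the Euclidean Laplacian $\Delta$, so $\norm{\Delta^nU}\le1$ for all $n$, and $\hat U$ vanishes outside $\B$.
By Fatou's lemma, $\liminf\Lambda^2\eta(u_\Lambda)$ along the subsequence is at least the variance of $|U|^2$.
After translating the mean to $0$, this variance is $\norm{\nabla\hat U}^2$.
Thus $\hat U\in H^1_0(\B)$, and $\norm{\nabla\hat U}^2\ge j_m^2$. \qed

\section{The truncated distance with bounded test functions}\label{sec:bounded}

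We now reverse inequality \eqref{eq:trivial}, up to a small error.

\begin{theorem}\label{thm:bounded}
Fix $\delta\in(0,1)$ and $N,K>0$, and let $R\ge\diam M$. For large $\Lambda$ the following hold.
\begin{itemize}
\item[(a)] If $R\le\Lambda^N$ and $\Lambda'\ge\Lambda+\Lambda^\delta$, then $\td_{\Lambda',R}\le d_\Lambda+C\Lambda^{-1}$ on all states at scale $\Lambda$.
\item[(b)] If $R\le\Lambda^{1-\delta}$, then $\td_{\Lambda,R}\le d_\Lambda+C\Lambda^{-1}$ on $X_\Lambda(K)$.
\item[(c)] If $R$ is fixed, then $\td_{\Lambda,R}\le d_\Lambda+o(1)$ uniformly on all states at scale $\Lambda$.
\end{itemize}
\end{theorem}

The proof occupies the three subsections below. We first draw the geometric conclusion.

\begin{corollary}\label{cor:main}
Fix $K>\Lip(\phi)^2j_m^2$, and let $\td$ be the distance in (a) or (b). For large $\Lambda$,
\[
 C^{-1}\Lambda^{-1}\le d_{GH}\big(M,(X_\Lambda(K),\td)\big)\le C\Lambda^{-1}.
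\]
With the distance in (a) or (c), the whole state space of $A_\Lambda$ converges to $(\Prob(M),W_1)$, at rate $O(\Lambda^{-1})$ in case (a).
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:trivial} and Theorems~\ref{thm:sharp} and~\ref{thm:bounded}.
So does the last assertion, because mixtures of the $u_x^\Lambda$ are $C/\Lambda$-dense in $\Prob(M)$.

For the lower bound, fix $t_0<1$ so close to $1$ that $u_x^{t\Lambda}\in X_\Lambda(K)$ for all $t\in[t_0,1]$.
As $\kappa$ is even, the mean of $\phi$ in this state is $\phi(x)+O(\Lambda^{-2})$.
Its $W_1$-distance to $\delta_x$ is $(t\Lambda)^{-1}\int|y|k^2+O(\Lambda^{-\infty})$.
These two facts and the triangle inequality give
\[
 d_\Lambda(u_x^{t\Lambda},u_{x'}^{t'\Lambda})\ge C^{-1}\big(d_M(x,x')+|t-t'|\Lambda^{-1}\big)-C\Lambda^{-2}.
\]
Let $x$ vary in a ball of radius $\Lambda^{-1}$.
For small $\epsilon$ and large $\Lambda$, we obtain $C^{-1}\epsilon^{-m-1}$ states whose mutual $\td$-distances lie between $\epsilon/\Lambda$ and $C/\Lambda$.
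If $d_{GH}<\epsilon/(4\Lambda)$, there are as many points of $M$ with mutual distances between $\epsilon/(2\Lambda)$ and $(C+1)/\Lambda$.
By volume there are at most $C'\epsilon^{-m}$ such points, a contradiction for small fixed $\epsilon$.
\end{proof}

\subsection{Averaging over small displacements}

On a torus one compares $f$ with an average of its translates, using that translations commute with $P_\Lambda$ \cite{vS,LvS}.
We follow this idea with the average $\bar f$ of \eqref{eq:fbar}.
The substitute for symmetry is that displacements of size about $\Lambda^{-1}$ hardly move the spectrum.
In this subsection $\Lambda'=\Lambda+\Lambda^\delta$.

\begin{proposition}\label{prop:smooth}
If $f$ is real, $\norm f_\infty\le\Lambda^N$ and $\norm{P_{\Lambda'}c(df)P_{\Lambda'}}\le1$, then
\[
 \Lip(\bar f)\le1+C\Lambda^{-2},\qquad\norm{P_\Lambda(f-\bar f)P_\Lambda}\le C\Lambda^{-1}.
\]
\end{proposition}

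Given smooth vector fields $e_1,\dots,e_m$ on $M$, put $\Phi_y(x)=\exp_x(\sum y_le_l(x))$.
For small $y\in\R^m$ this is a diffeomorphism.
Let $U_y$ be the unitary on $H$ that transports $u(x)$ in parallel along the defining geodesic to $\Phi_y(x)$ and divides by the square root of the Jacobian of $\Phi_y$.

\begin{lemma}\label{lem:displace}
Let $|y|\le\Lambda^{\delta/2-1}$, let $Z$ range over a bounded subset of $C^\infty(M,\End S)$, and let $u\in H_\Lambda$ be a unit vector.
Then $(1-P_{\Lambda'})U_yZu$ is negligible.
\end{lemma}

\begin{proof}
By the Weyl bound we may assume $Lu=\lambda^2u$, with $|\lambda|\le\Lambda$.
Write $U_y^*LU_y=L+|y|L_y$, where $L_y$ has order two and coefficients bounded in $C^\infty$.
Then $(L-\lambda^2)^nU_yZu=U_yZ_nu$, where
\[
 Z_0=Z,\qquad Z_{n+1}=[L,Z_n]+|y|L_yZ_n.
\]
By induction $Z_n=\sum_{l\le n}|y|^lZ_{n,l}$, where $Z_{n,l}$ has order at most $n+l$ and bounded coefficients.
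Hence $\norm{Z_nu}\le C_n\Lambda^{n+n\delta/2}$.
On the range of $1-P_{\Lambda'}$ we have $L-\lambda^2\ge\Lambda^{1+\delta}$ and $L\le(1+\Lambda)(L-\lambda^2)$.
It follows that
$\norm{L^p(1-P_{\Lambda'})U_yZu}\le C_n\Lambda^{3p-n\delta/2}$ for all $n\ge p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $Y$ be a bounded vector field and $\norm v\le1$.
If $(1-P_{\Lambda'})v$ and $(1-P_{\Lambda'})c(Y)v$ are negligible, then
\begin{equation}\label{eq:test}
 \Big|\int Y(f)|v|^2\Big|=\big|\re\ip{c(Y)v,c(df)v}\big|\le\norm v\,\norm{|Y|v}+O(\Lambda^{-\infty}).
\end{equation}
To control the negligible parts here, write $\ip{v',c(df)v}=\ip{Dv',fv}-\ip{v',fDv}$ and use $\norm f_\infty\le\Lambda^N$.

Let $\xi\in T_xM$ be a unit vector.
Differentiate \eqref{eq:fbar} in the direction $\xi$, moving $y$ by parallel transport.
This gives $\xi(\bar f)=\int Y(f)|\Psi_x|^2$.
Here $Y(\exp_xy)$ is the value at $t=1$ of the Jacobi field along $\exp_x(ty)$ with initial value $\xi$ and initial derivative zero, so $|Y|^2\le1+C|y|^2$.
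Lemma~\ref{lem:packet} applies to both $\Psi_x$ and $c(Y)\Psi_x$.
The first claim now follows from \eqref{eq:test} and \eqref{eq:moment}.

For the second, fix a finite partition $\sum b_\alpha^2=1$ and, for each $\alpha$, vector fields $e_l$ that are orthonormal on $\supp b_\alpha$.
For a unit vector $u\in H_\Lambda$,
\[
 \ip{u,(\bar f-f)u}=\sum_\alpha\int\kappa(y)\int_M(f\circ\Phi^\alpha_y-f)\,|b_\alpha u|^2\;dy.
\]
The region $|y|>\Lambda^{\delta/2-1}$ contributes $O(\Lambda^{-\infty})$, because $k$ is a Schwartz function.
For the remaining $y$, define $Y_t$ by $Y_t\circ\Phi^\alpha_{ty}=\partial_t\Phi^\alpha_{ty}$ and put $v_t=U^\alpha_{ty}b_\alpha u$.
The inner integral equals $\int_0^1\int_MY_t(f)|v_t|^2\,dt$, and $|Y_t|=|y|$ on $\supp v_t$.
Both $v_t$ and $c(Y_t)v_t$ have the form in Lemma~\ref{lem:displace}.
By \eqref{eq:test}, the inner integral is at most $|y|\norm{b_\alpha u}^2+O(\Lambda^{-\infty})$ in modulus.
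The total is therefore at most $\int|y|\kappa+O(\Lambda^{-\infty})\le C/\Lambda$.
\end{proof}

With $F=f-\bar f$, we have for any two states
\begin{equation}\label{eq:split}
 |\omega(f)-\omega'(f)|\le\Lip(\bar f)\,d_\Lambda(\omega,\omega')+|\omega(F)|+|\omega'(F)|.
\end{equation}
Since $d_\Lambda\le\diam M$ and $\td_{\Lambda',R}$ decreases with $\Lambda'$, this proves Theorem~\ref{thm:bounded}(a).

\subsection{Localized states and the edge of the spectrum}

To dispense with the second cutoff, we show that a localized state has little mass near the edge of the spectrum.
This is a Hardy-type inequality in momentum space.
We prove it with a positive commutator, in the manner of Mourre \cite{Mou}.

\begin{lemma}\label{lem:hardy}
There are $C,s_0\geq1$ such that for $s_0\le s\le\Lambda$ and unit vectors $u\in H_\Lambda$,
\[
 \norm{(1-P_{\Lambda-s})u}\le Cs\,(\sigma(u)+\Lambda^{-1}).
\]
\end{lemma}

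\begin{proof}
Let $x$ attain $\sigma(u)$, and put $r=d_M(x,\cdot)$ and $\varepsilon=\sigma(u)+\Lambda^{-1}$.
Let $Y$ be the field $\sum y_l\partial_l$ in normal coordinates at $x$, multiplied by a fixed cutoff.
Then $[L,\nabla_Y]=2L+Q$, where $Q$ has order two and its principal symbol vanishes at $x$.
Also $|Y|\le Cr$, and $\nabla_Y^*+\nabla_Y$ is bounded.
So for $v,v'\in H_\Lambda$,
\begin{equation}\label{eq:h1}
\begin{aligned}
 |\ip{u,\nabla_Yv}|+|\ip{v,\nabla_Yu}|&\le C\Lambda\varepsilon\norm v,\\
 |\ip{v,Qv'}|&\le C(\Lambda^2\norm{rv}+\Lambda\norm v)\norm{v'}.
\end{aligned}
\end{equation}
Put $z=\Lambda^2+(2+i)s\Lambda$, $G=(z-L)^{-1}$ and $\gamma=\norm{Gu}=\norm{G^*u}$.
The identity $[G,\nabla_Y]=G[L,\nabla_Y]G$ gives
\begin{equation}\label{eq:h2}
 2\ip{u,LG^2u}=\ip{G^*u,\nabla_Yu}-\ip{u,\nabla_YGu}-\ip{G^*u,QGu}.
\end{equation}
For $0\le t\le\Lambda^2$ we have $\re(z-t)^{-2}\ge\frac35|z-t|^{-2}$ and $\Lambda^2-t\le|z-t|$. Hence
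\begin{equation}\label{eq:h3}
 \re\ip{u,LG^2u}\ge\tfrac35\ip{Gu,LGu}\ge\tfrac35(\Lambda^2\gamma^2-\gamma).
\end{equation}
Translate $\phi$ so that $\phi(x)=0$; then $|\phi|$ is comparable to $r$.
Its components satisfy $\phi_lG^*u=G^*\phi_lu-G^*[L,\phi_l]G^*u$, and $\norm{G^*}\le(s\Lambda)^{-1}$. Thus
\begin{equation}\label{eq:h4}
 \norm{rG^*u}\le C(\varepsilon/\Lambda+\gamma)/s.
\end{equation}
Insert \eqref{eq:h1}, \eqref{eq:h3} and \eqref{eq:h4} into \eqref{eq:h2} and divide by $\gamma$.
As $\Lambda\varepsilon\ge1$ and $1\le s\le\Lambda$, we obtain $\Lambda^2\gamma\le C\Lambda\varepsilon+C\Lambda^2\gamma/s$.
For large $s_0$ this gives $\gamma\le C\varepsilon/\Lambda$.
Finally $|z-\lambda^2|\le5s\Lambda$ when $\Lambda-s<|\lambda|\le\Lambda$, so $\norm{(1-P_{\Lambda-s})u}\le5s\Lambda\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
Let $f$ be a test function for $\td_{\Lambda,R}$, and let $s=\Lambda^{\delta/2}$.
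Apply Proposition~\ref{prop:smooth} at scale $\Lambda-s$, with $\delta/2$ in place of $\delta$.
Then $F=f-\bar f$ satisfies
\begin{equation}\label{eq:F}
 \norm F_\infty\le2R,\qquad\norm{[D_\Lambda,P_\Lambda FP_\Lambda]}\le3,\qquad\norm{P_{\Lambda-s}FP_{\Lambda-s}}\le C/\Lambda.
\end{equation}
Let $\Pi,\Pi'\le P_\Lambda$ be spectral projections of $D$.
Suppose that for some real $t$ we have $|D-t|\le a$ on the range of $\Pi$ and $|D-t|\ge a+b$ on that of $\Pi'$.
Then $X=\Pi'F\Pi$ obeys $(a+b)\norm X\le\norm{(D-t)X}\le3+a\norm X$, so
\begin{equation}\label{eq:gap}
 \norm{\Pi'F\Pi}\le3/b.
\end{equation}
Write $u\in X_\Lambda(K)$ as $u_1+u_2+u_3$, with $u_1=P_{\Lambda-2s}u$ and $u_3=(1-P_{\Lambda-s})u$.
By Lemma~\ref{lem:hardy} and \eqref{eq:compare}, $\norm{u_2},\norm{u_3}\le Cs/\Lambda$.
Apply \eqref{eq:F} to $u_1+u_2$, and \eqref{eq:gap} to the pair $u_1,u_3$. This gives
\[
 |\ip{u,Fu}|\le\frac C\Lambda+\frac6s\norm{u_3}+2R\big(2\norm{u_2}\norm{u_3}+\norm{u_3}^2\big)\le\frac{C'}\Lambda,
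\]
because $Rs^2\le\Lambda$. Conclude by \eqref{eq:split}.
\end{proof}

\subsection{Arbitrary states at a single scale}

An arbitrary state may be concentrated at the edge of the spectrum.
What helps there is that eigenspinors of equal energy and opposite momentum are pointwise orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(c)]
Keep the notation of the preceding proof, with $\delta=1/2$.
By \eqref{eq:split} we must show that $\norm{P_\Lambda FP_\Lambda}\to0$, uniformly in $f$.
Let $\Pi_\pm$ be the spectral projection for $\pm D\in(\Lambda-2s,\Lambda]$.
By \eqref{eq:F} and \eqref{eq:gap}, the blocks $P_\Lambda FP_{\Lambda-2s}$ and $\Pi_-F\Pi_+$ tend to zero.
Replacing $D$ by $-D$ if necessary, it remains to exclude a sequence of unit vectors $u=\Pi_+u$ with $|\ip{u,Fu}|\ge\beta>0$.

Fix a large $\ell$. The constants below may depend on $\beta$ and $R$, but not on $\ell$.
Take a partition $\sum b_\alpha^2=1$ with supports in balls of radius $\ell/\Lambda$ and $\sum|db_\alpha|^2\le C\Lambda^2/\ell^2$.
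For large $\Lambda$ we have $\sum\norm{(D/\Lambda-1)b_\alpha u}^2\le C_1/\ell^2$. Hence
\[
 \sum_\alpha\Big(|\ip{b_\alpha u,Fb_\alpha u}|-\frac\beta2\norm{b_\alpha u}^2-\frac{\beta\ell^2}{4C_1}\norm{(D/\Lambda-1)b_\alpha u}^2\Big)>0.
\]
So some normalized piece $v$ satisfies $|\ip{v,Fv}|\ge\beta/2$ and $\norm{(D/\Lambda-1)v}\le C/\ell$.

Rescale by $\Lambda$ about the centre of its ball, as in the proof of Theorem~\ref{thm:sharp}, and pass to a subsequence.
Then $D/\Lambda$ converges to a Euclidean Dirac operator $D_0=\sum c_l\partial_l$, and $F$ converges weak-$*$ to a bounded function $F_0$.
By Rellich's theorem, $v$ converges in $L^2$ to a compactly supported unit vector $V$. We have
\[
 |\ip{V,F_0V}|\ge\beta/2,\qquad\norm{(D_0-1)V}\le C/\ell.
\]
By Lemma~\ref{lem:packet} at scale $\Lambda-s$ and \eqref{eq:F}, $\int F_0|k|^2=0$ whenever $\hat k\in C_c^\infty(\B)$.
By polarization, $F_0$ annihilates all translates of all products $\bar k_1k_2$ of such functions.
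Therefore $\hat F_0$ vanishes on $|\zeta|<2$.

Put $\epsilon=\ell^{-1/2}$.
Obtain $W$ by multiplying $\hat V$ with a smooth cutoff with values in $[0,1]$, equal to $1$ for $|\zeta|\le1+\epsilon$ and supported in $|\zeta|<1+2\epsilon$.
Then $W$ is a Schwartz function, and $\norm{V-W}+\norm{(D_0-1)W}\le C\epsilon$.
The functions
\[
 \Theta_l(t)=\int F_0(y)\ip{W(y-t),c_lW(y+t)}\,dy,\qquad t\in\R^m,
\]
are bounded by $2R$.
Their frequencies have the form $p+q$, with $|p|,|q|\le1+2\epsilon$ and $|p-q|\ge2$, so that $|p+q|^2\le32\epsilon$.
Bernstein's inequality gives $|\nabla\Theta_l|\le C\sqrt\epsilon$.
But $\sum_l\partial_l\Theta_l(0)=2\re\ip{W,F_0D_0W}$.
Hence $\beta/2\le C\sqrt\epsilon$, which is false for large $\ell$.
\end{proof}

\begin{remark}\label{rem:torus}
The error in (c) need not be $O(\Lambda^{-1})$.
On $\R^2/2\pi\Z^2$, let $D$ be the standard Dirac operator minus $1$, and let $\Lambda=n^2-\frac12$.
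The eigenspinors $\psi_p^\pm$, $p\in\Z^2$, have eigenvalues $\pm|p|-1$.
Within $H_\Lambda$, the function $f=R\cos(2n^2x_1)$ couples only pairs $\psi_p^+,\psi_q^+$ with $|p|,|q|\in[n^2-\frac12,n^2+\frac12]$.
The overlap of their spinor parts is the cosine of half the angle between $p$ and $q$, which is $O(1/n)$.
So $\norm{[D_\Lambda,P_\Lambda fP_\Lambda]}\le1$ for large $n$.
For $p,q=(\pm n^2,n)$ and suitable phases, the vectors $\psi_p^+\pm\psi_q^+$ have densities proportional to $1\pm\frac n{|p|}\cos(2n^2x_1)$.
Their distances satisfy $d_\Lambda=O(n^{-3})$ and $\td_{\Lambda,R}\ge Rn/|p|\sim R\Lambda^{-1/2}$.
\end{remark}

\section{The truncated distance for generic metrics}\label{sec:generic}

We now show that Theorem~\ref{thm:bounded} is false for $R=\infty$.

\begin{theorem}\label{thm:generic}
Let $(M,g)$ be a closed connected spin manifold of dimension $m\ge2$.
For a residual set of $w\in C^\infty(M,(0,\infty))$, the spin Dirac operator of $w^2g$ satisfies $D_\Lambda^{2n}\in A_\Lambda$ for all $\Lambda\ge0$ and $n\ge0$.

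For these metrics and all large $\Lambda$, every nonempty open subset of $\mathbb P(H_\Lambda)$ contains states at infinite $\td_{\Lambda',\infty}$-distance, for every $\Lambda'\ge\Lambda$.
In particular this holds for $X_\Lambda(K)$ whenever it is nonempty.
\end{theorem}

The space $A_\Lambda$ is determined by the linear relations among products of eigenspinors.
We shall differentiate such a relation along a rapidly oscillating conformal change, and so obtain new relations.

\subsection{Relations among eigenspinors}

With a view to Section~\ref{sec:example}, we allow slightly more generality.
The spinor bundle $S$ may be twisted by a flat real Euclidean bundle, $\nabla$ is the induced connection, and $D=\sum c(e_l)\nabla_{e_l}$.
The weights $w$ are lifted from the Baire space $\mathcal W=C^\infty(M_0,(0,\infty))$, where $M\to M_0$ is a finite Riemannian covering, possibly the identity.

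By conformal covariance \cite{Hit}, multiplication by $w^{(m-1)/2}$ carries the spectral triple of $w^2g$ unitarily to that of $D_w=w^{-1}D$ on $L^2(M,S;w\,d\mathrm{vol})$.
We work in this picture, with inner product $\ip{\cdot,\cdot}_w$.
The eigenvalue equation is $D\psi=\lambda w\psi$.

Fix $\Lambda>0$.
The set $\mathcal O_\Lambda$ of weights for which $\pm\Lambda$ are not eigenvalues is open, and it is dense by scaling.
On it, the spectral projection
\[
 P^w=\frac1{2\pi i}\oint_{|z|=\Lambda}(zw-D)^{-1}w\,dz
\]
is continuous in $w$ and smooth along lines, as an operator on every Sobolev space.
Its ranges $H^w$ form a continuous vector bundle.

We regard $H^w$ as a real vector space, and write $(\psi,\chi)$ for the real part of the \emph{pointwise} inner product.
A tensor $\tau\in H^w\otimes_\R H^w$ is always written $\sum_k\psi_k\otimes\chi_k$, where $\psi_k,\chi_k$ are eigenspinors with eigenvalues $\lambda_k,\mu_k$.

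\begin{definition}
The space of \emph{relations} is $\mathcal R^w=\{\tau:\sum_k(\psi_k,\chi_k)=0\text{ on }M\}$.
\end{definition}

Pair a real-linear operator $a$ on $H^w$ with $\tau$ by $\sum_k\re\ip{\psi_k,a\chi_k}_w$.
This is a perfect pairing, and $\mathcal R^w$ is the annihilator of the compressed real functions. Hence
\begin{equation}\label{eq:dual}
 a=P^wfP^w\text{ for a real smooth }f\iff a\text{ annihilates }\mathcal R^w.
\end{equation}
The function $\dim\mathcal R^w$ is upper semicontinuous on $\mathcal O_\Lambda$, so it is locally constant on an open dense subset $\mathcal G_\Lambda$.
There $\mathcal R^w$ is a subbundle, and every relation extends to a continuous family of relations for nearby weights.
Let $\mathcal G$ be the intersection of the $\mathcal G_\Lambda$ over rational $\Lambda>0$; it is residual.
Rational cutoffs suffice, because the spectrum is discrete.

\subsection{Oscillating conformal variations}

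Fix $x\in M$ and a unit vector $\xi\in T_xM$.
Near $x$, let $\theta$ be the signed distance to the hypersurface $\exp_x(\xi^\perp)$, and extend $\xi$ as $d\theta$.
Then $|\xi|=1$, and $\nabla\xi=0$ at $x$.
To an eigenspinor $\psi$ with eigenvalue $\lambda$ we attach the formal series
\[
 \dot\psi=e^{z\theta}\sum_{n\ge1}z^{-n}\psi^{(n)},\qquad\psi^{(1)}=-\lambda c(\xi)\psi,\quad\psi^{(n+1)}=c(\xi)(D-\lambda w)\psi^{(n)}.
\]
At $x$ we have $Dc(\xi)\psi=-c(\xi)D\psi-2\nabla_\xi\psi$, and therefore
\begin{equation}\label{eq:second}
 \psi^{(2)}=2\lambda\big(c(\xi)\nabla_\xi\psi-\lambda w\psi\big)\qquad\text{at }x.
\end{equation}

\begin{lemma}\label{lem:vary}
Let $Q$ be a real-bilinear differential operator from pairs of spinors to real functions, defined near $x$ and independent of $w$.
Let $\tau(w)$ be a continuous family of tensors on an open subset of $\mathcal O_\Lambda$, with $Q(\tau(w))=0$ throughout.
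Then for each such $w$, every coefficient of the formal series
\[
 e^{-z\theta}\sum_k\big(Q(\dot\psi_k,\chi_k)+Q(\psi_k,\dot\chi_k)\big)
\]
vanishes at $x$.
\end{lemma}

\begin{proof}
Let $P=P^w$, and let $P'$ be the derivative of $P^{w+th}$ at $t=0$.
For a real basis $v_i$ of $H^w$, write $\tau(w+th)=\sum a_{ij}(t)P^{w+th}v_i\otimes P^{w+th}v_j$, with $a_{ij}$ continuous.
On a small ball about $x$, consider the finite-dimensional space of functions $\mathcal F=Q(H^w\otimes H^w)$.
Reduce $Q(\tau(w+th))=0$ modulo $\mathcal F$, divide by $t$, and let $t\to0$. This gives
\begin{equation}\label{eq:finite}
 \sum_k\big(Q(P'\psi_k,\chi_k)+Q(\psi_k,P'\chi_k)\big)\in\mathcal F\qquad\text{for every }h.
\end{equation}
Differentiating $P^2=P$ and $[D_w,P]=0$ shows that
\[
 P'\psi=G_\lambda(\lambda h\psi),\qquad G_\lambda=(D_w-\lambda)^{-1}(1-P)w^{-1}.
\]
The operator $G_\lambda$ is bounded on every Sobolev space.

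Complexify the underlying real bundle of $S$, so that by linearity \eqref{eq:finite} holds for complex $h$.
Take $h=be^{z\theta}$, with $z=i\nu$ and $\nu\to\infty$.
Here $b$ is a cutoff on a small ball of $M_0$, equal to $1$ near the image of $x$, and $b,\theta$ are lifted to all sheets.
Run the recursion from $\psi^{(1)}=-\lambda b\,c(\xi)\psi$, which changes nothing near $x$.
The $n$th partial sum $\dot\psi_n$ satisfies
\[
 (D-\lambda w)\dot\psi_n=\lambda h\psi+z^{-n}e^{z\theta}(D-\lambda w)\psi^{(n)}.
\]
Applying $G_\lambda$ gives $(1-P)\dot\psi_n=P'\psi+O(\nu^{l-n})$ in the Sobolev norm of order $l$.
Integration by parts gives $P\dot\psi_n=O(\nu^{-\infty})$.
So $\dot\psi$ is an asymptotic expansion of $P'\psi$, with all derivatives.

Work on a small ball about $x$ on which $b=1$, and suppose that $z^{-n}q$ is the leading nonzero term there of the series in the statement.
Then $z^n$ times the function in \eqref{eq:finite} is $e^{i\nu\theta}q+o(1)$.
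These functions tend weakly to zero in $L^2$, but not in norm.
That is impossible in a finite-dimensional space.
\end{proof}

\begin{lemma}\label{lem:new}
Let $m\ge2$, and let $\tau(w)\in\mathcal R^w$ be a continuous family on an open set of weights.
Then for all unit tangent vectors $\xi$,
\begin{gather}
 \sum_k(\mu_k-\lambda_k)(\psi_k,c(\xi)\chi_k)=0,\label{eq:r1}\\
 \sum_k\big(\lambda_k(c(\xi)\nabla_\xi\psi_k,\chi_k)+\mu_k(\psi_k,c(\xi)\nabla_\xi\chi_k)\big)=0.\label{eq:r2}
\end{gather}
Moreover, $\sum_k(\lambda_k^2+\mu_k^2)\,\psi_k\otimes\chi_k$ and $\sum_k(\lambda_k-\mu_k)^2\,\psi_k\otimes\chi_k$ are relations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:vary} to $Q=(\cdot,\cdot)$.
The coefficient of $z^{-1}$ gives \eqref{eq:r1}.
By \eqref{eq:second}, the coefficient of $z^{-2}$ says that the left side of \eqref{eq:r2} equals
\[
 I=w\sum_k(\lambda_k^2+\mu_k^2)(\psi_k,\chi_k).
\]
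Sum over $\xi$ in an orthonormal basis and use the eigenvalue equation.
This gives $I=mI$, so $I=0$.
Finally, the divergence of the one-form $(\psi,c(\cdot)\chi)$ is $(\psi,D\chi)-(D\psi,\chi)$.
So the divergence of \eqref{eq:r1} is the last relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $w\in\mathcal G$ and $\tau\in\mathcal R^w$.
Repeated use of Lemma~\ref{lem:new} gives $\sum_k(\lambda_k^2+\mu_k^2)^n(\psi_k,\chi_k)=0$.
Integrate against $w$.
The terms with $\lambda_k\ne\mu_k$ vanish by orthogonality, leaving $2^n\sum_k\re\ip{\psi_k,D_w^{2n}\chi_k}_w=0$.
The first claim follows from \eqref{eq:dual}.

Return to the notation of the theorem.
All real multiples of $D_{\Lambda'}^2$ are compressions of real functions and commute with $D_{\Lambda'}$.
Hence $\td_{\Lambda',\infty}(u,v)=\infty$ whenever $\norm{Du}\ne\norm{Dv}$.
For large $\Lambda$, the real-analytic function $\norm{Du}^2$ on $\mathbb P(H_\Lambda)$ is not constant, so it is not constant on any nonempty open set.
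\end{proof}

\section{Example: two manifolds with the same truncations}\label{sec:example}

Theorem~\ref{thm:generic} concerns one formula for the distance.
The following example applies to all of them.

\begin{theorem}\label{thm:twins}
There are closed connected Riemannian spin three-manifolds $M_1,M_2$ with nonisomorphic fundamental groups, and a unitary $U$ between their spaces of $L^2$-spinors, such that $U$ intertwines the Dirac operators and the charge conjugations, and
\[
 U\,A_\Lambda(M_1)\,U^*=A_\Lambda(M_2)\qquad\text{for every }\Lambda\ge0.
\]
\end{theorem}

In dimension three the spinor bundle has real rank four.
The charge conjugation $J$ is parallel, commutes with Clifford multiplication, and generates with $i$ an action of the quaternions $\HH$.
For an orthonormal frame, $c(e_1)c(e_2)=\pm c(e_3)$.
The operators $c_0=1$ and $c_l=c(e_l)$ form a real basis of the $\HH$-linear endomorphisms of a fibre; see \cite{LM,Dahl}.
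We also use unique continuation: on a connected manifold, a nonzero eigenspinor cannot vanish on a nonempty open set \cite[Chapter 8]{BW}.

\subsection{An isospectral pair}

We use Sunada's method \cite{Sun}, in the dihedral form with characters found in \cite{BPB}.
Let $M_0=\R P^3\,\#\,(S^1\times S^2)$.
It carries a metric $g$ of positive scalar curvature, because connected sums in dimension at least three preserve this property \cite{GL}.
Choose a spin structure, with spinor bundle $S_0$.
Let $E$ be the flat real plane bundle whose holonomy on $\pi_1(M_0)=\langle a,b\mid a^2\rangle$ is
\[
 a\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The holonomy permutes the two coordinate axes, and it permutes the two diagonals.
The choice of an axis defines a connected double cover $M_1$ of $M_0$, and the choice of a diagonal defines another, $M_2$.
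The group $\pi_1(M_1)$ contains $a$, which has order two.
Every nontrivial torsion element of $\pi_1(M_0)$ is conjugate to $a$ and so exchanges the diagonals.
Thus $\pi_1(M_2)$ is torsion-free.

The chosen line defines a flat real line bundle on $M_j$.
Twisting the pullback of $S_0$ by it gives the spinor bundle $S_j$ of a spin structure on $M_j$.
Each fibre of $E$ is the orthogonal sum of its two axes, and also of its two diagonals. Hence
\[
 \Gamma(M_1,S_1)\cong\Gamma(M_0,S_0\otimes E)\cong\Gamma(M_2,S_2).
\]
Let $U$ be the composite.
For every weight $w$ on $M_0$, it is unitary and intertwines the operators $D_w$ and $J$.
By the Lichnerowicz formula, $\ker D_w=\ker D=0$.

\subsection{Simplicity of the spectrum}

Dahl \cite{Dahl} used conformal variations to prove generic simplicity of Dirac eigenvalues on three-manifolds.
We start in the same way.
However, our weights must come from $M_0$, and we must also exclude pairs of eigenvalues $\pm\lambda$.

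\begin{proposition}\label{prop:simple}
For a residual set of $w\in\mathcal W$, every eigenspace of $D_w^2$ on $S_0\otimes E$ has real dimension four.
\end{proposition}

\begin{proof}
Fix a rational $\Lambda$.
The number of distinct eigenvalues of $D_w^2$ on $H^w$ is lower semicontinuous and locally bounded.
It is therefore locally constant on an open dense subset of $\mathcal O_\Lambda$, and it suffices to work there.
No eigenvalue splits on this set.
So each eigenspace of $D_w^2$ is the sum $V_+\oplus V_-$ of a positive and a negative eigenspace of $D_w$, one of them possibly zero, and both vary continuously in $w$ and smoothly along lines.

Differentiate $D\psi=\lambda w\psi$ in a direction $h$ and pair with the unit vector $\psi$.
This gives $\lambda'/\lambda=-\int h|\psi|^2$.
Hence the function $|\psi|^2$ on $M_0$ is the same for all unit vectors in $V_+\cup V_-$.

Let $\psi,\chi$ be continuous families of such unit vectors, with eigenvalues $\lambda$ and $\mu=\pm\lambda$.
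Put $T_\psi(e',e)=(\psi,c(e')\nabla_e\psi)$.
Equation \eqref{eq:r2} for the relation $\psi\otimes\psi-\chi\otimes\chi$ reads
\begin{equation}\label{eq:T1}
 \lambda T_\psi(e,e)=\mu T_\chi(e,e)\qquad\text{for all }e.
\end{equation}
This allows us to apply Lemma~\ref{lem:vary} to $\lambda\psi\otimes\psi-\mu\chi\otimes\chi$ and $Q=(\cdot,c(e)\nabla_e\,\cdot)$, where $e$ is a unit field orthogonal to $\xi$.
At $x$, the tensor $\psi\otimes\psi$ contributes $-2\lambda(\psi,c(e)c(\xi)\nabla_e\psi)$ to the coefficient of $z^{-1}$.
As $\lambda^2=\mu^2$ and $c(e)c(\xi)=\pm c(e\times\xi)$, we obtain
\begin{equation}\label{eq:T2}
 T_\psi(e',e)=T_\chi(e',e)\qquad\text{whenever }e'\perp e.
\end{equation}

Suppose that $\mu=-\lambda$.
By \eqref{eq:T1} and \eqref{eq:T2}, the symmetric part of $T_\psi$ vanishes on orthogonal pairs, so it is a multiple of the metric.
Thus Lemma~\ref{lem:vary} applies to $\psi\otimes\psi$ and $Q=(\cdot,(c(\xi)\nabla_\xi-c(e)\nabla_e)\,\cdot)$.
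The coefficient of $z^0$ is $\lambda|\psi|^2$.
So $\psi$ vanishes at every point, which is absurd.
Hence only one of $V_\pm$ is nonzero; call it $V$.
By \eqref{eq:T1} and \eqref{eq:T2}, $T_\psi$ is the same for all unit vectors $\psi\in V$.

Take a small ball on which the common function $|\psi|^2$ is positive.
At each of its points, evaluation $V\to(S_0\otimes E)_x\cong\R^8$ is $\HH$-linear and a nonzero multiple of an isometry.
Suppose that $\dim V\neq4$. Then evaluation is bijective, so on the ball
\[
 \nabla_e\psi=B(e)\psi\quad(\psi\in V),\qquad B(e)=\sum_{\beta=0}^3c_\beta\otimes B_\beta(e),
\]
with smooth one-forms $B_\beta$ taking values in $\End E$.
The quantity $(\psi,c_\alpha B(e)\psi)$ equals $\frac12e(|\psi|^2)$ for $\alpha=0$, and $T_\psi(e_\alpha,e)$ otherwise.
It does not depend on the unit vector $\psi$, so the symmetric part of $c_\alpha B(e)$ is scalar.
That symmetric part is
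\[
 \pm1\otimes B_\alpha(e)^{\rm sym}+\sum_{\beta\ne\alpha}c_\alpha c_\beta\otimes B_\beta(e)^{\rm skew}.
\]
Letting $\alpha$ vary, we see that every $B_\beta(e)$ is scalar.

So the components of $\psi$ along the two axes of $E$ separately satisfy a linear equation $\nabla\varphi=B\varphi$.
Choose $0\ne\psi\in V$ with one component vanishing at the centre of the ball.
That component then vanishes on the whole ball.
As an eigenspinor on the connected manifold $M_1$, $\psi$ vanishes on an open set, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twins}}

Choose $w$ in the residual set of Proposition~\ref{prop:simple} and in the sets $\mathcal G$ of both coverings $M_j\to M_0$.
Give $M_j$ the lift of $w^2g$.
We claim that on either manifold
\[
 \{a\in A_\Lambda:a=a^*\}=\{a\in B(H_\Lambda):a=a^*,\ aJ=Ja\}.
\]
The right side is preserved by $U$, so the theorem follows from the claim.

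Real functions commute with $J$, which gives one inclusion.
For the other, let $a$ be self-adjoint and commute with $J$.
By \eqref{eq:dual}, we must show that $a$ annihilates each relation $\tau$ on $M_j$.

Let $V_\lambda$ denote the eigenspaces of $D_w$.
By Lemma~\ref{lem:new}, $\mathcal R^w$ is invariant under the two operators that act on $V_\lambda\otimes V_\mu$ as $\lambda^2+\mu^2$ and $(\lambda-\mu)^2$.
These numbers determine the unordered pair $\{\lambda,\mu\}$ up to a common sign.
By Proposition~\ref{prop:simple}, $\lambda$ and $-\lambda$ are never both eigenvalues.
So we may assume that $\tau\in V_\lambda\otimes V_\mu+V_\mu\otimes V_\lambda$.

Write $V_\lambda=\HH\psi$.
The forms $(\cdot,\cdot)$ and $\re\ip{\cdot,a\,\cdot}_w$ are both symmetric.
In both, a quaternion can be moved from one argument to the other by conjugating it.
We may therefore assume that $\tau=\psi\otimes\chi$, with $\chi\in V_\mu$ and $(\psi,\chi)=0$.

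If $\lambda=\mu$, then $\chi=q\psi$ with $\re q=0$.
The operator $aq$ is then skew, so $\re\ip{\psi,a\chi}_w=0$.
If $\lambda\ne\mu$, then \eqref{eq:r1} shows that $\psi$ is pointwise orthogonal to $c_\alpha\chi$ for $\alpha=0,\dots,3$.
These four spinors span the fibre of $S_j$ wherever $\chi\ne0$, so $\psi$ vanishes there.
Unique continuation forces $\chi=0$.
In both cases $a$ annihilates $\tau$. \qed

\section{Final remarks}

By Theorem~\ref{thm:twins}, a unitarily invariant construction from the family $(A_\Lambda,H_\Lambda,D_\Lambda)$ cannot converge to $M$ for every $M$, even if it uses all scales and the compression maps between them.
Some further datum is necessary, such as the compressed embedding of \cite{GS} or the compressed unit ball used here.
By Corollary~\ref{cor:main}, the compressed unit ball suffices to recover $\Prob(M)$, and together with the dispersion it recovers $M$ at rate exactly $\Lambda^{-1}$.

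We have not determined the rate in Theorem~\ref{thm:bounded}(c), which concerns delocalized states at a single cutoff.
Remark~\ref{rem:torus} shows that for general Dirac-type operators it cannot be better than $\Lambda^{-1/2}$.

\end{document}
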